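\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\nin}{n_{\rm in}}

\title{A Short Proof of Blow-up Suppression in Keller--Segel Systems\\ by Stochastic Couette Flows, with the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong and Tawri proved that a stochastic Couette flow of strength $A$ prevents blow-up in the Keller--Segel system on $\mathbb T\times\mathbb R$ for all integers $A$ above a finite random threshold, and that blow-up has probability at most $Ce^{-cA^\beta}$ for some $\beta\in(0,\frac14]$. We give a short, self-contained proof of this theorem. The proof also gives the optimal exponent $\beta=1$, covers all real $A$ above the threshold, and requires only nonnegative data in $L^1\cap L^p$ with $p>2$.

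The argument is an induction over time blocks whose length does not depend on $A$. A single $L^p$ energy inequality shows that on each block the solution follows the linear flow, up to a small relative error. The linear flow is a heat flow composed with two shears, so the remaining estimates are properties of the heat kernel.
\end{abstract}

\section{Introduction}
This paper concerns the Keller--Segel system with a white-in-time Couette flow,
\begin{equation}\label{eq:KS}
\begin{cases}
dn+\sqrt A\,y\,\partial_xn\circ dW_t=\Delta n\,dt-\nabla\cdot(n\nabla c)\,dt,\\
-\Delta c=n,\\
n|_{t=0}=\nin\ge0,
\end{cases}
\end{equation}
on the cylinder $\Omega=\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The unknowns are a density of cells $n$ and a chemoattractant $c$. The parameter $A>0$ measures the strength of the flow, $W$ is a standard Brownian motion with continuous paths on a complete filtered probability space, and $\circ$ denotes the Stratonovich product.

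For $A=0$ this is the parabolic-elliptic form of the chemotaxis model of Patlak \cite{Patlak} and Keller and Segel \cite{KellerSegel}. In the plane, its solutions with finite second moment and mass above $8\pi$ blow up in finite time; see \cite{BDP}. Kiselev and Xu \cite{KiselevXu} discovered that mixing by an incompressible flow can prevent the singularity. Iyer, Xu and Zlato\v s \cite{IXZ} showed that on the torus a small dissipation time is enough, and He, Tadmor and Zlato\v s \cite{HTZ} treated spreading flows on unbounded domains. A shear flow has no effect on functions that are constant along its streamlines. Bedrossian and He \cite{BedrossianHe} proved that strong shear flows nevertheless suppress blow-up in two dimensions, by making the dynamics essentially one-dimensional.

For random flows, Flandoli, Galeati and Luo \cite{FGL} showed that suitable transport noise delays blow-up with high probability, and Coti Zelati, Hairer and Villringer \cite{CZHV} found sharp enhanced dissipation rates for passive scalars in stochastic shear flows. Global existence for \eqref{eq:KS} with high probability is due to Kong and Tawri \cite{KT}. Their proof builds a local theory in spaces of stochastic processes and proves $H^2$ regularity. It then closes a bootstrap that couples $L^2$ decay of the nonzero modes, $L^2$ and $H^1$ estimates of the zero mode, and a Moser iteration. Our purpose is to show that these steps can be replaced by one energy inequality and an induction, and that the result improves in the process.

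\subsection{Main results}
Fix $p\in(2,\infty)$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and set
\[
X=L^1(\Omega)\cap L^p(\Omega),\qquad \|f\|_X=\|f\|_1+\|f\|_p,\qquad
f_0=\frac1{2\pi}\int_{\mathbb T}f\,dx,\qquad f_{\neq}=f-f_0 .
\]
The zero mode $f_0$ is regarded as a function on $\Omega$, so that $\|f_0\|_r\le\|f\|_r$ and $\|f_{\neq}\|_r\le2\|f\|_r$. The Poisson equation is solved with the Green function $-\frac1{4\pi}\log(\cosh y-\cos x)$ of the cylinder:
\begin{equation}\label{eq:K}
\nabla c=K*n,\qquad K(x,y)=-\frac1{4\pi}\,\frac{(\sin x,\sinh y)}{\cosh y-\cos x},\qquad K_0=\Bigl(0,-\frac{\operatorname{sgn}y}{4\pi}\Bigr).
\end{equation}
This gives $\partial_yc_0=\frac12\int_{\mathbb R}n_0-\int_{-\infty}^yn_0$, which is the normalization of \cite{KT}. We denote the chemotactic flux by
\[
N(f)=f\,(K*f).
\]

Put $b(t)=\sqrt A\,W_t$ and $\Phi_\alpha f(x,y)=f(x+\alpha y,y)$. By the Stratonovich chain rule, the substitution $g=\Phi_{b(t)}f$ turns the linear equation $df+y\partial_xf\circ db=\Delta f\,dt$ into $\partial_tg=\partial_x^2g+(\partial_y-b(t)\partial_x)^2g$. The solution operator of the linear equation is therefore
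\begin{equation}\label{eq:S}
S(t,s)=\Phi_{-b(t)}\,U(t,s)\,\Phi_{b(s)},\qquad 0\le s\le t,
\end{equation}
where $U(t,s)$ is the Fourier multiplier with symbol
\[
\exp\Bigl(-\int_s^t\bigl[k^2+(\eta-kb(\sigma))^2\bigr]\,d\sigma\Bigr),\qquad (k,\eta)\in\mathbb Z\times\mathbb R .
\]
The mild form of \eqref{eq:KS} is
\begin{equation}\label{eq:mild}
n(t)=S(t,0)\nin-\int_0^tS(t,s)\nabla\cdot N(n(s))\,ds .
\end{equation}
Formulas \eqref{eq:S} and \eqref{eq:mild} make sense for every continuous function $b:[0,\infty)\to\mathbb R$.

\begin{definition}[Maximal local mild solution]\label{def:sol}
Let $\tau>0$ be a stopping time and $n$ an adapted process with paths in $C([0,\tau);X)$. We call $(n,\tau)$ a local mild solution of \eqref{eq:KS} if there are stopping times $\rho_m\uparrow\tau$, with $\rho_m<\tau$ when $\tau<\infty$, such that \eqref{eq:mild} holds almost surely up to time $\rho_m$ and $\sup_{t\le T}\|n(t\wedge\rho_m)\|_X$ has finite moments of all orders for each $T<\infty$. It is maximal if, almost surely on $\{\tau<\infty\}$, we have $\sup_{t<\tau}\|n(t)\|_X=\infty$.
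\end{definition}

These are Definitions 1.1 and 1.2 of \cite{KT}, written in the original time variable. Indeed, the operator $S_\nu$ used there, with $\nu=1/A$ and Brownian motion $\sqrt A\,W_{\cdot/A}$, satisfies $S_\nu(At,As)=S(t,s)$. We begin with the local theory that we need.

\begin{theorem}[Local existence]\label{thm:local}
Let $0\le\nin\in X$ be deterministic and put $M=\|\nin\|_1$. For every continuous $b$ there is a unique pair $(n,\tau_*)$, with $\tau_*\in(0,\infty]$ and $n\in C([0,\tau_*);X)$, such that \eqref{eq:mild} holds on $[0,\tau_*)$ and
\begin{equation}\label{eq:criterion}
\tau_*<\infty\quad\Longrightarrow\quad\sup_{t<\tau_*}\|n(t)\|_X=\infty .
\end{equation}
It satisfies $n(t)\ge0$ and $\|n(t)\|_1=M$ for $t<\tau_*$. The pair $(n^A,\tau^A_*)$ obtained from $b=\sqrt A\,W$ is the unique maximal local mild solution of \eqref{eq:KS}.
\end{theorem}

In particular, on each Brownian path the solutions are defined for all $A>0$ at once. The main result is the following.

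\begin{theorem}[Global existence]\label{thm:global}
Let $\nin$ be as in Theorem \ref{thm:local}. There are a constant $\gamma>0$, depending only on $p$, $M$ and $\|\nin\|_p$, and an almost surely finite random variable $A_*$, such that
\[
\tau_*^A(\omega)=\infty\qquad\text{for every real }A\ge A_*(\omega).
\]
Moreover, for every $A>0$,
\[
\mathbb P(\tau_*^A=\infty)\ge\mathbb P(A_*\le A)\ge1-5e^{-\gamma A}.
\]
\end{theorem}

Theorem \ref{thm:global} contains the main theorem of Kong and Tawri \cite[Theorem 1.2]{KT}. They assume that $\nin\in H^2\cap L^\infty$ and $(1+y^2)\nin\in L^1$, which implies $\nin\in X$. Their threshold applies to integer $A$. Their bound $1-Ce^{-cA^\beta}$ follows from ours for every $\beta\in(0,\frac14]$, because $A^\beta\le1+A$. They also construct a smooth datum for which $\mathbb P(\tau_*^A<\infty)\ge e^{-c_0A}$ for all $A\ge1$ \cite[Proposition A.1]{KT}, so the power of $A$ in Theorem \ref{thm:global} cannot be raised. Our proofs use no result of \cite{KT}. The Sobolev regularity included in their local theorem is not needed, and we do not reprove it.

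The idea is as follows. A solution of size $R$ in $L^p$ stays close to the linear flow for a time $h\sim R^{-2}$, whatever the shear. In that time the one-dimensional heat flow brings the zero mode down to size $MR^{1-1/p}$, which is much smaller than $R$ when $R$ is large. Thus the zero mode needs no estimate other than conservation of mass. The nonzero modes shrink by a factor $4$ on a block of length $h$ where $b$ oscillates enough, and at most double on any other block. Since $h$ is independent of $A$, a block is of the second kind with probability exponentially small in $A$.

Several ingredients are borrowed. The scheme of comparing with the linear flow for a short time and then restarting comes from \cite{KiselevXu,IXZ,HTZ}, and the closest version is in \cite{HTZ}. In those works the flow damps the whole solution, apart from a constant, on every time interval. Here it does not act on the zero mode, and it is ineffective on infinitely many blocks. The splitting into modes follows \cite{BedrossianHe}. From \cite{KT} we take the functional \eqref{eq:V}, the idea of counting the blocks on which it is large, and the use of a truncation in $X$. The explicit solution of the linear problem goes back to Kelvin \cite{Kelvin}, and the white-in-time case is Majda's model \cite{Majda}. The Green function of the steady Couette flow was applied to Keller--Segel systems in \cite{DSW}. What we add is the treatment of the zero mode just described and the $L^p$ estimate of Lemma \ref{lem:block}, which together let the induction close in a single norm.

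\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:prelim} contains the estimates for the flux and for $S(t,s)$. Theorem \ref{thm:local} is proved in Section \ref{sec:local}. Section \ref{sec:global} proves Theorem \ref{thm:global}: we count the blocks on which $W$ oscillates in Section \ref{sec:blocks}, estimate the nonlinear term on one block in Section \ref{sec:oneblock}, and run the induction in Section \ref{sec:induction}.

\section{Preliminary results}\label{sec:prelim}
Unless Brownian motion is mentioned, $b$ is an arbitrary continuous function. We first bound the flux and its nonzero modes.

\begin{lemma}[Poisson estimates]\label{lem:poisson}
There is a constant $L$, depending only on $p$, such that for all $f\in X$,
\begin{gather}
\|K*f\|_\infty\le L\|f\|_X,\label{eq:Kbound}\\
\|N(f)\|_p\le L\|f\|_X\|f\|_p,\qquad \|N(f)_{\neq}\|_p\le L\|f\|_X\|f_{\neq}\|_p .\label{eq:flux}
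\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, the kernel $K_{\neq}=K-K_0$ is $O(|(x,y)|^{-1})$ near the origin and $O(e^{-|y|})$ away from it. So it belongs to $L^{p'}$, where $p'=p/(p-1)<2$. Put $L=1+2\|K_{\neq}\|_{p'}$. The bounds
\[
\|K_0*f\|_\infty\le\|f\|_1,\qquad \|K_{\neq}*f\|_\infty\le\|K_{\neq}\|_{p'}\|f\|_p
\]
give \eqref{eq:Kbound} and the first part of \eqref{eq:flux}. Since $K_0*f$ is independent of $x$ and $K_{\neq}*f_0=0$, we have
\[
N(f)_{\neq}=f_{\neq}\,(K_0*f)+\bigl(f\,(K_{\neq}*f_{\neq})\bigr)_{\neq}.
\]
The $L^p$ norm of the right side is at most $(\|f\|_1+2\|K_{\neq}\|_{p'}\|f\|_p)\|f_{\neq}\|_p$.
\end{proof}

\subsection{Estimates for the solution operator of the passive scalar equation}
For $s<t$, let $\bar b$ be the mean of $b$ over $[s,t]$, and put
\begin{equation}\label{eq:V}
V=V_b(s,t)=\int_s^t\bigl(b(\sigma)-\bar b\bigr)^2\,d\sigma .
\end{equation}
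For $s=t$ put $\bar b=b(s)$ and $V=0$. Completing the square gives
\[
\int_s^t\bigl[k^2+(\eta-kb(\sigma))^2\bigr]\,d\sigma=Vk^2+(t-s)\bigl[k^2+(\eta-k\bar b)^2\bigr].
\]
Since $\widehat{\Phi_\alpha f}(k,\eta)=\hat f(k,\eta-k\alpha)$, this says that
\begin{equation}\label{eq:factor}
S(t,s)=\Phi_{\bar b-b(t)}\;e^{V\partial_x^2}\,e^{(t-s)\Delta}\;\Phi_{b(s)-\bar b}.
\end{equation}
Up to two measure-preserving changes of variables, the flow simply adds a diffusion in $x$ for a time $V$.

\begin{proposition}\label{prop:linear}
Let $1\le r<\infty$ and $s<t$. The operator $S(t,s)$ is a contraction on $L^r$ and commutes with $f\mapsto f_0$. For $f,F\in L^1$ we have $\int_\Omega S(t,s)f=\int_\Omega f$ and $\int_\Omega S(t,s)\nabla\cdot F=0$. Moreover, with an absolute constant $C$,
\begin{align}
\|S(t,s)\nabla\cdot F\|_r&\le C\bigl(1+\max_{[s,t]}|b|\bigr)(t-s)^{-1/2}\|F\|_r,\label{eq:div}\\
\|S(t,s)f_0\|_p&\le(t-s)^{-\frac12(1-\frac1p)}\|f\|_1,\label{eq:zero}\\
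\|S(t,s)f_{\neq}\|_p&\le\tfrac18\|f_{\neq}\|_p\qquad\text{if }V_b(s,t)\ge3.\label{eq:nonzero}
\end{align}
\end{proposition}

\begin{proof}
Each factor in \eqref{eq:factor} is a contraction on $L^r$, preserves integrals, and commutes with $f\mapsto f_0$. Next,
\[
\Phi_\alpha\nabla\cdot F=\nabla\cdot\bigl(\Phi_\alpha F_1-\alpha\Phi_\alpha F_2,\ \Phi_\alpha F_2\bigr),
\]
and the gradient of the heat kernel at time $t-s$ has integral zero and $L^1$ norm at most $C(t-s)^{-1/2}$. This proves the two claims about $S(t,s)\nabla\cdot F$.

We have $S(t,s)f_0=e^{(t-s)\partial_y^2}f_0$. This function has $L^1$ norm at most $\|f\|_1$ and $L^\infty$ norm at most $(t-s)^{-1/2}\|f\|_1$, so \eqref{eq:zero} follows by interpolation.

On functions with vanishing zero mode, $e^{V\partial_x^2}$ is convolution in $x$ with $\frac1{2\pi}\sum_{k\ne0}e^{-Vk^2}e^{ikx}$. The $L^1(\mathbb T)$ norm of this kernel is at most $2/(e^V-1)$, which is less than $\frac18$ for $V\ge3$. This proves \eqref{eq:nonzero}.
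\end{proof}

The shears and the heat semigroups are strongly continuous on $L^r$ for $r<\infty$. By \eqref{eq:factor}, $S(t,s)f$ for $s\le t$ and $S(t,s)\nabla\cdot F$ for $s<t$ are therefore continuous in $(s,t,b)$, where $b$ carries the topology of locally uniform convergence. It follows that for $f\in L^r$ and $F\in C([a,T];L^r)$ the function
\begin{equation}\label{eq:w}
w(t)=S(t,a)f-\int_a^tS(t,s)\nabla\cdot F(s)\,ds
\end{equation}
belongs to $C([a,T];L^r)$. To see this, substitute $s=a+\theta(t-a)$ and use \eqref{eq:div} and dominated convergence.

The bound \eqref{eq:div} deteriorates as the shear grows, and we use it only for qualitative purposes. The next inequality is uniform in $b$. We write $w^\pm=\max\{\pm w,0\}$.

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $f\in L^p$ and $F\in C([a,T];L^p)$, and define $w$ by \eqref{eq:w}. Then for $t\in[a,T]$,
\begin{equation}\label{eq:energy}
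\|w^\pm(t)\|_p^p\le\|f^\pm\|_p^p+\frac{p^2}4\int_a^t\!\!\int_\Omega(w^\pm)^{p-2}|F|^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:duhamel}
\sup_{a\le t\le T}\Bigl\|\int_a^tS(t,s)\nabla\cdot F(s)\,ds\Bigr\|_p\le\frac p2\sqrt{T-a}\,\sup_{a\le t\le T}\|F(t)\|_p .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:div}, $w\in C([a,T];L^p)$ depends continuously on $(f,F)$. Since $p>2$, so do both sides of \eqref{eq:energy}. We may thus assume that $f\in C_c^\infty(\Omega)$ and that $F$ is piecewise linear in time with values in $C_c^\infty(\Omega)$. Put
\[
g(t)=\Phi_{b(t)}w(t),\qquad H(t)=\Phi_{b(t)}F(t),\qquad D_t=(\partial_x,\ \partial_y-b(t)\partial_x),
\]
where the shear acts on each component of $F$. By \eqref{eq:S},
\[
g(t)=U(t,a)g(a)-\int_a^tU(t,s)\,D_s\cdot H(s)\,ds .
\]
Taking Fourier transforms, we see that $g$ is $C^1$ in time with values in the Schwartz class, and that $\partial_tg=D_t\cdot(D_tg-H)$. Multiply by $p(g^+)^{p-1}$ and integrate by parts:
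\[
\frac d{dt}\int_\Omega(g^+)^p=p(p-1)\int_\Omega(g^+)^{p-2}\bigl(D_tg\cdot H-|D_tg|^2\bigr)\le\frac{p^2}4\int_\Omega(g^+)^{p-2}|H|^2 .
\]
The shears preserve measure, so this proves \eqref{eq:energy} for $w^+$. Changing the signs of $f$ and $F$ gives it for $w^-$.

Now let $f=0$ and $E=\sup_{[a,T]}\|w\|_p$. Adding the two inequalities and applying H\"older's inequality gives $E^p\le\frac{p^2}4(T-a)E^{p-2}\sup_{[a,T]}\|F\|_p^2$, which is \eqref{eq:duhamel}.
\end{proof}

\section{Local-in-time existence}\label{sec:local}
The construction is the usual Picard iteration, carried out for each path separately.

\begin{proof}[Proof of Theorem \ref{thm:local}]
\textbf{Step 1: A truncated equation.} For an integer $m>\|\nin\|_X$, let $\pi_m$ be the radial retraction of $X$ onto its closed ball of radius $m$. It is $2$-Lipschitz, so by \eqref{eq:Kbound} the map $N\circ\pi_m$ is bounded and $4Lm$-Lipschitz in the norm of $X$. Define a map $\Psi$ on $C([0,T];X)$ by
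\[
\Psi(v)(t)=S(t,0)\nin-\int_0^tS(t,s)\nabla\cdot N(\pi_mv(s))\,ds .
\]
By \eqref{eq:div}, its Lipschitz constant for the norm $\sup_{t\le T}e^{-\mu t}\|v(t)\|_X$ is at most
\[
4CLm\bigl(1+\max_{[0,T]}|b|\bigr)\int_0^\infty\sigma^{-1/2}e^{-\mu\sigma}\,d\sigma,
\]
which is less than $1$ for large $\mu$. Hence $\Psi$ has a unique fixed point on every $[0,T]$. These fixed points define a function $n^{(m)}\in C([0,\infty);X)$.

\smallskip
\textbf{Step 2: The maximal solution.} Let $\tau_m=\inf\{t:\|n^{(m)}(t)\|_X\ge m\}>0$. Up to time $\tau_m$, the function $n^{(m)}$ solves \eqref{eq:mild}. Conversely, a solution of \eqref{eq:mild} on $[0,T]$ whose norm stays at most $m$ is a fixed point of $\Psi$, so it equals $n^{(m)}$ there. It follows that $n^{(m+1)}=n^{(m)}$ up to time $\tau_m$, and that $\tau_{m+1}\ge\tau_m$, with strict inequality if $\tau_m<\infty$.

The functions $n^{(m)}$ therefore glue to a solution $n$ on $[0,\tau_*)$, where $\tau_*=\lim\tau_m$. If $\tau_*<\infty$, then $\|n(\tau_m)\|_X=m$ for all $m$, which gives \eqref{eq:criterion}. Any other solution is bounded on compact subintervals of its domain, so it is a restriction of $n$. No proper restriction satisfies \eqref{eq:criterion}. This proves uniqueness.

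\smallskip
\textbf{Step 3: Sign and mass.} Let $T<\tau_*$. By \eqref{eq:Kbound}, $|N(n)|$ is bounded by a constant times $|n|$ on $[0,T]\times\Omega$. Thus \eqref{eq:energy}, with $w=n$, gives $\|n^-(t)\|_p^p\le C_T\int_0^t\|n^-(s)\|_p^p\,ds$, and $n^-=0$ by Gr\"onwall's lemma. Integrating \eqref{eq:mild} over $\Omega$ and using Proposition \ref{prop:linear}, we get $\|n(t)\|_1=M$.

\smallskip
\textbf{Step 4: Measurability.} By induction and dominated convergence, the value at time $t$ of each Picard iterate $\Psi^i(0)$ is a continuous function of $b|_{[0,t]}$. For $b=\sqrt A\,W$, the limit $n^{(m)}$ is thus a continuous adapted process, and $\tau_m$ and $\tau_*$ are stopping times. Since $\|n(t\wedge\tau_m)\|_X\le m$, Definition \ref{def:sol} holds with $\rho_m=\tau_m$. Almost every path of any other maximal local mild solution satisfies \eqref{eq:mild} and \eqref{eq:criterion}, so it agrees with ours by Step 2.
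\end{proof}

\section{Global-in-time existence}\label{sec:global}
We fix the size $R$ of the solution and the length $h$ of the blocks. Since $1-\frac1p<1$, we can choose $R\ge\max\{1,M\}$ so large that
\begin{equation}\label{eq:R}
M(14pLR)^{1-\frac1p}+2\|\nin\|_p\le\frac R2 .
\end{equation}
We then set
\begin{equation}\label{eq:h}
h=(14pLR)^{-2},\qquad t_j=jh .
\end{equation}
The numbers $R$ and $h$ depend only on $p$, $M$ and $\|\nin\|_p$.

\subsection{Blockwise oscillation of the Brownian path}\label{sec:blocks}
Let $Z_j=V_W(t_j,t_{j+1})$, and define the random variable
\[
Z_*=\inf_{\ell\ge1}\ \bigl(\text{the $\lceil\ell/2\rceil$-th largest of }Z_0,\dots,Z_{\ell-1}\bigr).
\]
For every $\ell\ge1$, at least half of the indices $j<\ell$ then satisfy $Z_j\ge Z_*$.

\begin{proposition}\label{prop:prob}
For every $z>0$ we have $\mathbb P(Z_*<z)\le5e^{-h^2/(64z)}$.
\end{proposition}

\begin{proof}
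Each $Z_j$ is the same function of the increments of $W$ on its own block, so the $Z_j$ are independent and identically distributed. By Brownian scaling, the law of $Z_j/h^2$ does not depend on $h$. We may therefore take $h=1$.

The Laplace transform of $Z_0$ is that of the Cram\'er--von Mises distribution (see \cite{AD}), and we recall the classical computation. Expand $W$ in the cosine basis of $L^2(0,1)$ and integrate by parts:
\[
Z_0=\sum_{k\ge1}\Bigl(\int_0^1W_s\sqrt2\cos(k\pi s)\,ds\Bigr)^2=\sum_{k\ge1}\frac{\xi_k^2}{k^2\pi^2},\qquad \xi_k=\int_0^1\sqrt2\sin(k\pi s)\,dW_s .
\]
The $\xi_k$ are independent standard Gaussians. Hence, for $\lambda>0$,
\[
\mathbb E\,e^{-\lambda^2Z_0/2}=\prod_{k\ge1}\Bigl(1+\frac{\lambda^2}{k^2\pi^2}\Bigr)^{-1/2}=\Bigl(\frac\lambda{\sinh\lambda}\Bigr)^{1/2}\le\sqrt2\,e^{-\lambda/4},
\]
where we used $\sinh\lambda\ge\lambda\cosh(\lambda/2)$. Markov's inequality with $\lambda=1/(4z)$ gives
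\[
q:=\mathbb P(Z_0<z)\le\sqrt2\,e^{-1/(32z)} .
\]

If $Z_*<z$, then for some $\ell$ more than half of $Z_0,\dots,Z_{\ell-1}$ are less than $z$. For a given $\ell$, a union bound over subsets shows that this has probability at most $2^\ell q^{\ell/2}$. If $q\le\frac1{16}$, summing over $\ell\ge1$ gives $\mathbb P(Z_*<z)\le4\sqrt q$. If $q>\frac1{16}$, the same bound is trivial. Finally, $4\cdot2^{1/4}<5$.
\end{proof}

\subsection{Estimate for the nonlinear part on one block}\label{sec:oneblock}
Let $(n,\tau_*)$ be the solution of Theorem \ref{thm:local} for an arbitrary continuous $b$. By \eqref{eq:flux}, the functions $n$ and $n_{\neq}$ obey the same flux bound, so one argument handles both.

\begin{lemma}\label{lem:block}
Suppose that $a<\tau_*$ and $\|n(a)\|_p\le R$. Then $a+h<\tau_*$, and both $v=n$ and $v=n_{\neq}$ satisfy
\begin{equation}\label{eq:block}
\|v(t)-S(t,a)v(a)\|_p\le\tfrac18\|v(a)\|_p,\qquad a\le t\le a+h .
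\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, we have $S(t,a)S(a,s)=S(t,s)$. Also, $f\mapsto f_{\neq}$ commutes with $S(t,s)$ and with the divergence. So \eqref{eq:mild} gives
\[
v(t)-S(t,a)v(a)=-\int_a^tS(t,s)\nabla\cdot F(s)\,ds,
\]
with $F=N(n)$ if $v=n$, and $F=N(n)_{\neq}$ if $v=n_{\neq}$.

Let $T\in[a,a+h]$ be such that $T<\tau_*$ and $\|n\|_p\le2R$ on $[a,T]$. On this interval $\|n\|_X\le M+2R\le3R$, so $\|F\|_p\le3LR\|v\|_p$ by \eqref{eq:flux}. Let $E$ be the supremum over $[a,T]$ of the left side of \eqref{eq:block}. By \eqref{eq:duhamel}, \eqref{eq:h} and the contractivity of $S(t,a)$,
\[
E\le\frac p2\sqrt h\cdot3LR\,\bigl(\|v(a)\|_p+E\bigr)=\frac3{28}\bigl(\|v(a)\|_p+E\bigr).
\]
Thus $E\le\frac3{25}\|v(a)\|_p$, and \eqref{eq:block} holds on $[a,T]$.

Taking $v=n$, we get $\|n\|_p\le\frac98R$ on $[a,T]$. By continuity, $\|n(t)\|_p$ therefore cannot reach $2R$ at any $t\in[a,a+h]$ with $t<\tau_*$. Now \eqref{eq:criterion} forces $\tau_*>a+h$, and we may take $T=a+h$.
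\end{proof}

\subsection{Induction over the blocks and proof of the main theorem}\label{sec:induction}
Call the block $[t_j,t_{j+1}]$ \emph{good} if $V_b(t_j,t_{j+1})\ge3$. The following criterion is deterministic.

\begin{proposition}\label{prop:criterion}
Suppose that, for every $\ell\ge1$, at least half of the first $\ell$ blocks are good. Then $\tau_*=\infty$.
\end{proposition}

\begin{proof}
Put $\kappa_j=\frac14$ if $[t_j,t_{j+1}]$ is good, and $\kappa_j=2$ otherwise. The hypothesis gives $\kappa_0\cdots\kappa_{j-1}\le2^{-j/2}\le1$. We prove by induction that, for all $j\ge0$,
\begin{equation}\label{eq:induction}
t_j<\tau_*,\qquad\|n(t_j)\|_p\le R,\qquad\|n_{\neq}(t_j)\|_p\le2\|\nin\|_p\,\kappa_0\cdots\kappa_{j-1}.
\end{equation}
For $j=0$ this follows from \eqref{eq:R}. Assume \eqref{eq:induction} for some $j$, and write $S=S(t_{j+1},t_j)$. Lemma \ref{lem:block} gives $t_{j+1}<\tau_*$ and
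\[
\|n_{\neq}(t_{j+1})\|_p\le\|Sn_{\neq}(t_j)\|_p+\tfrac18\|n_{\neq}(t_j)\|_p\le\kappa_j\|n_{\neq}(t_j)\|_p .
\]
Here we used \eqref{eq:nonzero} if the block is good, and the contractivity of $S$ if it is not. The same lemma, together with \eqref{eq:zero}, \eqref{eq:h} and \eqref{eq:R}, gives
\begin{align*}
\|n(t_{j+1})\|_p&\le\|Sn_0(t_j)\|_p+\|Sn_{\neq}(t_j)\|_p+\frac R8\\
&\le M(14pLR)^{1-\frac1p}+2\|\nin\|_p+\frac R8\le R .
\end{align*}
This completes the induction. Since $t_j\to\infty$, we conclude that $\tau_*=\infty$.
\end{proof}

By \eqref{eq:induction} and \eqref{eq:block}, the global solution is bounded in $L^p$ uniformly in time, and $\|n_{\neq}(t)\|_p$ decays exponentially. The criterion also applies to the steady Couette flow $b(t)=At$, for which every block is good once $A\ge6h^{-3/2}$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Set $A_*=3/Z_*\in(0,\infty]$ and $\gamma=h^2/192$. By Proposition \ref{prop:prob}, for every $A>0$,
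\[
\mathbb P(A_*>A)=\mathbb P(Z_*<3/A)\le5e^{-\gamma A}.
\]
In particular, $A_*<\infty$ almost surely.

Fix $\omega$ and a real number $A\ge A_*(\omega)$, and let $b=\sqrt A\,W(\omega)$. For every $\ell\ge1$, at least half of the indices $j<\ell$ satisfy
\[
V_b(t_j,t_{j+1})=AZ_j\ge AZ_*\ge3 .
\]
Proposition \ref{prop:criterion} now gives $\tau_*^A(\omega)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} T.~W. Anderson and D.~A. Darling. Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Ann. Math. Statist.}, 23:193--212, 1952.

\bibitem{BedrossianHe} J.~Bedrossian and S.~He. Suppression of blow-up in Patlak--Keller--Segel via shear flows. \emph{SIAM J. Math. Anal.}, 49(6):4722--4766, 2017.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault, and B.~Perthame. Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations}, No.~44, 2006.

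\bibitem{CZHV} M.~Coti Zelati, M.~Hairer, and D.~Villringer. A stochastic RAGE theorem and enhanced dissipation for transport noise. arXiv:2507.11422, 2025.

\bibitem{DSW} S.~Deng, B.~Shi, and W.~Wang. Suppression of blow-up in 3-D Keller--Segel model via Couette flow in whole space. arXiv:2311.18590, 2023.

\bibitem{FGL} F.~Flandoli, L.~Galeati, and D.~Luo. Delayed blow-up by transport noise. \emph{Comm. Partial Differential Equations}, 46(9):1757--1788, 2021.

\bibitem{HTZ} S.~He, E.~Tadmor, and A.~Zlato\v s. On the fast spreading scenario. arXiv:2104.00701, 2021.

\bibitem{IXZ} G.~Iyer, X.~Xu, and A.~Zlato\v s. Convection-induced singularity suppression in the Keller--Segel and other non-linear PDEs. arXiv:1908.01941, 2019.

\bibitem{KellerSegel} E.~Keller and L.~Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theor. Biol.}, 26(3):399--415, 1970.

\bibitem{Kelvin} Lord Kelvin (W.~Thomson). Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes. \emph{Phil. Mag.}, 24:188--196, 1887.

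\bibitem{KiselevXu} A.~Kiselev and X.~Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.}, 222(2):1077--1112, 2016.

\bibitem{KT} F.~Kong and K.~Tawri. Suppression of blow-up in two-dimensional Keller--Segel systems by stochastic Couette flows. arXiv:2609.25551, 2026.

\bibitem{Majda} A.~J. Majda. The random uniform shear layer: an explicit example of turbulent diffusion with broad tail probability distributions. \emph{Phys. Fluids A}, 5:1963--1970, 1993.

\bibitem{Patlak} C.~Patlak. Random walk with persistence and external bias. \emph{Bull. Math. Biophys.}, 15(3):311--338, 1953.

\end{thebibliography}

\end{document}
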